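# Two short proofs for local chromatic numbers: shift graphs and wide colorings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short elementary proofs of the two main theorems of Simonyi and Tardos in *On directed local chromatic number, shift graphs, and Borsuk-like graphs*. The first says that the local chromatic number of a shift graph is close to its chromatic number. We prove it by counting disjoint events, without the skew Bollobás theorem or any linear algebra. The second says that a graph with a sufficiently wide $t$-coloring has an orientation with directed local chromatic number at most $\lceil t/4\rceil+1$. We prove it with one recoloring and one fixed tournament, and obtain the explicit width $4\lceil t/4\rceil$. In a separate supplement we show that the local chromatic number of a shift graph always equals its chromatic number.

## 1. Known results and what is new

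The *local chromatic number* $\psi(G)$, introduced in [4], is the least $k$ such that $G$ has a proper coloring, with any number of colors, in which every neighborhood contains at most $k-1$ colors. Replacing neighborhoods by out-neighborhoods gives the *directed local chromatic number* of a digraph [9]. Its minimum over all orientations of $G$ is denoted by $\psi_{\mathrm{d,min}}(G)$.

For $m\ge2$, the *shift graph* $H_m$ has vertices $(i,j)$ with $1\le i<j\le m$. Its edges join $(i,j)$ to $(j,l)$ for $i<j<l$. It is classical that $\chi(H_m)=\lceil\log_2m\rceil$. For an optimal coloring, give $(i,j)$ the highest binary position in which $i-1$ and $j-1$ differ.

A coloring is *$s$-wide* if no walk of length $2s-1$ has both ends of the same color. Since a walk can retrace an edge, this also excludes all shorter odd walks with both ends of the same color.

Simonyi and Tardos [13, Theorems 7 and 27] proved the following two theorems. They stated the second with an unspecified sufficiently large width $s_t$ in place of $4\lceil t/4\rceil$.

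**Theorem 1.** *If $\psi(H_m)\le k$, then $m\le 2^k+2^{k-1}$. Consequently,*
$$\chi(H_m)-1\le\psi(H_m)\le\chi(H_m)$$
*for every $m\ge 2$, and $\psi(H_m)=\chi(H_m)$ whenever $2^k+2^{k-1}<m\le2^{k+1}$ for a positive integer $k$.*

**Theorem 2.** *If $G$ has a $4\lceil t/4\rceil$-wide coloring with $t$ colors, then*
$$\psi_{\mathrm{d,min}}(G)\le\lceil t/4\rceil+1.$$

To my knowledge, the proofs in [13] are the only previous proofs of these theorems in full generality. For $t=4$, width $2$ suffices [13, Corollary 23]. Almási and Simonyi [1] have since determined which $4$-chromatic Schrijver and generalized Mycielski graphs have $\psi_{\mathrm{d,min}}=2$.

This paper makes three contributions.

1. **An elementary proof of Theorem 1 (Section 2).** The proof in [13] sorts a system of set pairs by size, pads or truncates the sets, and applies Frankl's skew Bollobás theorem [5] to each class. That theorem rests on multilinear algebra. We keep the set pairs and their division into two cases, but settle each case directly by exhibiting disjoint events. No external theorem is used.

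2. **A discrete proof of Theorem 2 (Section 3).** The proof in [13] passes to a universal graph and places the colors on a real circle, using weights that vary from vertex to vertex. It then estimates the errors between adjacent vertices, and needs an additional stability and parity argument when $4\mid t$. We instead recolor the graph so that one fixed tournament suffices. There are no weights, error terms or special cases of $t$, and no external theorem is used. The proof in [13] keeps the given $t$ colors, whereas ours may use more, as the definition permits.

3. **The exact value for shift graphs (Section 5).** We prove that $\psi(H_m)=\chi(H_m)$ for all $m\ge2$, as suggested in [13, Section 3.3]. This supplement does use Frankl's theorem. Nothing else in the paper depends on it.

Section 4 records the consequences for Schrijver graphs and generalized Mycielski graphs.

**Sources of the ideas.** The random subset in Section 2 is Tuza's argument [15]. The random order adapts the permutation method of Lubell [10] and Katona [8]. The sets $C_r(v)$ in Section 3 are standard in the study of wide colorings, and their sizes are exploited for a different problem in [6]. Growing a ball until its growth stalls is a familiar device (compare [2]), and the use of nested sets is modeled on barycentric subdivision. Recoloring at the threshold $t/2$ appears in [12]. A cyclic orientation rule and a special role for color $1$ already appear in [13].

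## 2. Proof of Theorem 1

Fix a proper coloring $c$ of $H_m$ with at most $k-1$ colors in each neighborhood. For $1\le i\le m$, put
$$A_i=\{c(i,l):i<l\le m\},\qquad B_i=\{c(h,i):1\le h<i\}.$$
Since $c$ is proper, $A_i\cap B_i=\emptyset$. The set of colors in the neighborhood of $(i,j)$ is $A_j\cup B_i$. Hence
$$c(i,j)\in A_i\cap B_j\quad\text{and}\quad |A_j\cup B_i|\le k-1\qquad\text{for all } i<j. \tag{1}$$
Call an index $i$ *light* if $|A_i|+|B_i|\le k-1$, and *heavy* otherwise.

**There are at most $2^{k-1}$ light indices.** Choose a uniformly random subset $R$ of the colors. For a light index $i$, the event that $A_i\subseteq R$ and $B_i\cap R=\emptyset$ has probability at least $2^{-(k-1)}$. These events are pairwise disjoint: for $i<j$, the event for $i$ puts $c(i,j)$ inside $R$, and the event for $j$ puts it outside. So there are at most $2^{k-1}$ of them.

**There are at most $2^k$ heavy indices.** Order the colors uniformly at random. For a heavy index $i$, list $A_i\cup B_i$ in this order, writing $\mathtt a$ for each element of $A_i$ and $\mathtt b$ for each element of $B_i$. This gives a word $W_i$ of length at least $k$.

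For a word $w\in\{\mathtt a,\mathtt b\}^k$ with exactly $r$ letters $\mathtt a$, define the event
$$E(i,w):\quad W_i\text{ begins with }\mathtt a^{r}\text{ and ends with }\mathtt b^{k-r}.$$
Permuting positions does not change the distribution of $W_i$. Thus $E(i,w)$ has the same probability as the event that $W_i$ begins with $w$, and so
$$\sum_w\Pr E(i,w)=1.$$

For fixed $w$, the events $E(i,w)$ are pairwise disjoint. Indeed, suppose that $E(i,w)$ and $E(j,w)$ both hold with $i<j$, and let $x=c(i,j)$. Since $x\in B_j$, at least $r$ elements of $A_j$ precede $x$. Since $x\in A_i$, at least $k-r$ elements of $B_i$ follow $x$. These are $k$ distinct elements of $A_j\cup B_i$, contrary to (1).

The number of heavy indices is therefore
$$\sum_{i\text{ heavy}}\ \sum_w\Pr E(i,w)=\sum_w\ \sum_{i\text{ heavy}}\Pr E(i,w)\le2^k.$$

Adding the two bounds gives $m\le2^k+2^{k-1}$. The remaining assertions follow from $\psi(H_m)\le\chi(H_m)=\lceil\log_2m\rceil$. ∎

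## 3. Proof of Theorem 2

Put $\tau=\lceil t/4\rceil$, and let $c:V(G)\to\{1,\dots,t\}$ be $4\tau$-wide. We construct a proper coloring and an orientation with at most $\tau$ colors in every out-neighborhood.

**Step 1: grow a set of colors at each vertex.** Let $C_r(v)$ be the set of colors reachable from $v$ by a walk of even length at most $2r$. Thus
$$\{c(v)\}=C_0(v)\subseteq C_1(v)\subseteq\cdots.$$
Let $r(v)$ be the first $r$ for which $C_r(v)=C_{r+1}(v)$ or $|C_r(v)|\ge2\tau$, and put $C(v)=C_{r(v)}(v)$. Each earlier step adds a color, so $r(v)\le2\tau-1$. Call $v$ *small* if $|C(v)|<2\tau$. These sets have two properties.

**(a)** *If a walk of length $1$ or $3$ joins $u$ and $v$, then $C(u)\cap C(v)=\emptyset$.*

Otherwise there is an odd walk of length at most $2r(u)+3+2r(v)\le8\tau-1$ with both ends of the same color.

**(b)** *If small vertices $u$ and $v$ have a common neighbor, then one of $C(u)$, $C(v)$ contains the other.*

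Indeed, if $r(u)\le r(v)$, then $C(u)=C_{r(u)}(u)\subseteq C_{r(v)+1}(v)=C(v)$.

**Step 2: recolor.** The *type* of a small vertex $v$ is the number $|C(v)|\in\{1,\dots,2\tau-1\}$. Any other vertex $v$ has type $X$ if $1\in C(v)$, and type $Y$ otherwise.

The sets of two vertices of type $X$ share the color $1$. The sets of two vertices of type $Y$ also intersect, since each contains at least $2\tau$ of the $t-1<4\tau$ colors other than $1$. So (a) gives:

**(c)** *No walk of length $1$ or $3$ has both ends of type $X$, or both ends of type $Y$.*

Give each small vertex $v$ the set $C(v)$ as its new color. Give every other vertex its type as its new color. This coloring is proper by (a) and (c). By (b), *within any one neighborhood, vertices of the same type have the same new color*. It therefore suffices to orient $G$ so that every out-neighborhood contains at most $\tau$ types.

**Step 3: orient.** Place the $2\tau+1$ types at positions $0,1,\dots,2\tau$ around a cycle, with $X$ at position $0$ and $Y$ at position $\tau$. Say that each type *beats* the next $\tau$ types around the cycle. Of any two distinct types, exactly one beats the other. Every numerical type beats $X$ or $Y$: those at positions $1,\dots,\tau-1$ beat $Y$, and those at positions $\tau+1,\dots,2\tau$ beat $X$.

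Orient each edge as follows.

* If its ends have different types, orient it from the beating type to the beaten type.
* If both ends have type $i$, then $i$ is numerical by (c). Let $Z\in\{X,Y\}$ be a type beaten by $i$. By (c), at least one end has no neighbor of type $Z$. Orient the edge away from such an end.

The out-neighborhood of a vertex of type $i$ can contain only the $\tau$ types beaten by $i$, and type $i$ itself. If type $i$ occurs there, then the second rule ensures that one of the beaten types is absent. So at most $\tau$ types occur. ∎

## 4. Consequences

The deductions in this section are those of [13], now with explicit parameters.

First, color the vertex $(i,j)$ of $H_m$ by $i$, and orient every edge as $(i,j)\to(j,l)$. Each out-neighborhood is monochromatic, so $\psi_{\mathrm{d,min}}(H_m)=2$ for $m\ge3$. By Theorem 1, the difference $\psi-\psi_{\mathrm{d,min}}$ is unbounded.

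Second, Theorem 2 is sharp. Following [12], call $G$ *topologically $t$-chromatic* if its box complex $B_0(G)$ has $\mathbb Z_2$-coindex at least $t-1$. Write $\mathrm{SG}(n,k)$ for the Schrijver graph and $M_r(G)$ for the $r$-level generalized Mycielskian of $G$. We use the same background facts as [13].

* **Zig-zag theorem** [12]. Every proper coloring of a topologically $t$-chromatic graph contains a copy of $K_{\lceil t/2\rceil,\lfloor t/2\rfloor}$ whose $t$ vertices have distinct colors.
* **Schrijver graphs** [12]. For $t=n-2k+2$, the graph $\mathrm{SG}(n,k)$ is topologically $t$-chromatic. It has an $s$-wide $t$-coloring if $n\ge(2s-2)t^2-(4s-5)t$.
* **Generalized Mycielskians.** If $F$ is topologically $(t-1)$-chromatic, then $M_r(F)$ is topologically $t$-chromatic ([14]; see also [3, 11]). If $F$ has an $s$-wide $(t-1)$-coloring and $r\ge3s-2$, then $M_r(F)$ has an $s$-wide $t$-coloring. This construction comes from [7]. It is proved for $r=3s-2$ in [6], and larger $r$ follow from the homomorphism $M_r(F)\to M_{3s-2}(F)$.

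**Corollary 3.** *Let $t\ge2$ and $s=4\lceil t/4\rceil$. Every topologically $t$-chromatic graph $G$ with an $s$-wide $t$-coloring satisfies*
$$\psi_{\mathrm{d,min}}(G)=\lceil t/4\rceil+1.$$
*In particular, this holds for:*

* *$\mathrm{SG}(n,k)$, when $t=n-2k+2$ and $n\ge(2s-2)t^2-(4s-5)t$;*
* *$M_r(F)$, when $r\ge3s-2$ and $F$ is topologically $(t-1)$-chromatic with an $s$-wide $(t-1)$-coloring;*
* *every graph obtained from $K_2$ by $t-2$ operations $M_r$, each with $r\ge3s-2$.*

*Proof.* The upper bound is Theorem 2. For the lower bound, take any orientation and any proper coloring of $G$. The bipartite subgraph given by the Zig-zag theorem has average out-degree $\lfloor t^2/4\rfloor/t>(t-1)/4$. Some vertex therefore has at least $\lceil t/4\rceil$ out-neighbors of distinct colors.

The listed cases follow from the facts above, since $K_2$ is topologically $2$-chromatic and its proper $2$-coloring is $s$-wide for every $s$. ∎

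## 5. Supplement: the exact value for shift graphs

If Frankl's theorem is allowed, a double count removes the gap in Theorem 1.

**Frankl's theorem** [5]. *Let $(P_1,Q_1),\dots,(P_n,Q_n)$ be pairs of disjoint sets with $|P_i|=p$ and $|Q_i|=q$. If $P_i\cap Q_j\ne\emptyset$ for all $i<j$, then $n\le\binom{p+q}{p}$.*

**Theorem 4.** *For every $m\ge2$, we have $\psi(H_m)=\chi(H_m)=\lceil\log_2m\rceil$.*

The padding and truncation below are from [13]. The new point is to let the classes overlap, so that every index is counted at least twice.

*Proof.* Let $k=\psi(H_m)$, and define $A_i,B_i$ as in Section 2. It suffices to show that $m\le2^k$. Consider only indices $i$ with $1<i<m$. Applying (1) to the pairs $(1,i)$ and $(i,m)$ shows that $1\le|A_i|,|B_i|\le k-1$. For $1\le r\le k-1$, put
$$S_r=\{i:|A_i|\le r,\ |B_i|\le k-r\},\qquad L_r=\{i:|A_i|\ge r,\ |B_i|\ge k-r\}.$$

For $i\in S_r$, pad $A_i$ and $B_i$ with new elements to sizes $r$ and $k-r$. By the first part of (1), Frankl's theorem gives $|S_r|\le\binom kr$.

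For $i\in L_r$, choose $A_i'\subseteq A_i$ and $B_i'\subseteq B_i$ of sizes $r$ and $k-r$. For $i<j$ in $L_r$, the second part of (1) forces $A_j'\cap B_i'\ne\emptyset$. Frankl's theorem, with the order of the indices reversed, gives $|L_r|\le\binom kr$.

Every index $i$ belongs to at least two of these $2(k-1)$ classes. To see this, write $a=|A_i|$ and $b=|B_i|$.

* If $a+b<k$, then $i$ belongs to $S_a$ and $S_{k-b}$.
* If $a+b=k$, then $i$ belongs to $S_a$ and $L_a$.
* If $a+b>k$, then $i$ belongs to $L_a$ and $L_{k-b}$.

Consequently,
$$2(m-2)\le\sum_{r=1}^{k-1}\bigl(|S_r|+|L_r|\bigr)\le2(2^k-2),$$
and so $m\le2^k$. ∎
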